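# A short proof of the Wenger–Young theorems on Hölder maps to Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wenger and Young constructed topologically nontrivial α-Hölder maps into the Heisenberg group for every α < 2/3. We give a short, self-contained proof. It rests on one explicit smooth map φ that sends vertical lines to horizontal curves. By the chain rule, $\delta_n\circ\varphi\circ\delta_n$ has Lipschitz constant $O(n^3)$, although it expands large Carnot distances by $n^2$. Iterating it gives the exponent 2/3. We also give a direct proof of their extension theorem for general Carnot groups.

## 1. Introduction

Let $G$ be a Carnot group with dilations $\delta_t$, a left-invariant Riemannian distance $d_R$, and the associated Carnot distance $d$. Changing the Riemannian metric changes both distances by bounded factors, so the choice does not matter below. A map is *$(C,\alpha)$-Hölder* if it sends points at distance $r$ to points at distance at most $Cr^\alpha$.

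The Heisenberg group $\mathbb H$ is $\mathbb R^3$ with
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),\qquad \delta_t(x,y,z)=(tx,ty,t^2z).$$
We take the left-invariant frame $X=\partial_x$, $Y=\partial_y+x\partial_z$, $Z=\partial_z$ to be orthonormal. The fields $X,Y$ span the horizontal planes. Let $\Gamma=\mathbb Z^3$ be the integer lattice. A map $f:\mathbb H\to\mathbb H$ is *equivariant* if $f(\gamma p)=\gamma f(p)$ for all $\gamma\in\Gamma$.

We prove all four theorems of Wenger and Young [WY]. Theorems A, B, C and D are their Theorems 1.2, 1.3, 1.4 and 1.1. The central one is Theorem A.

**Theorem A.** *For every $0<\alpha<2/3$ there is an equivariant, locally α-Hölder map $g:(\mathbb H,d_R)\to(\mathbb H,d)$ that is equivariantly homotopic to the identity.*

**Theorem B.** *For every $0<\alpha<2/3$, every continuous map from a compact metric space to $(\mathbb H,d)$ is a uniform limit of α-Hölder maps.*

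**Theorem C.** *For every $0<\alpha<2/3$ there is a proper, globally α-Hölder map $F:\mathbb R^3\to(\mathbb H,d)$ of degree one that is self-similar: $F(Lv)=\delta_\lambda F(v)$ for some $L,\lambda>1$ and all $v$.*

**Theorem D.** *Let $G$ have step $k$ and let $0<\alpha<2/(k+1)$. There is a constant $C$ such that every $(\nu,\alpha)$-Hölder map from a subset of $\mathbb R^2$ to $(G,d)$ has a $(C\nu,\alpha)$-Hölder extension to $\mathbb R^2$.*

### Previous work

Theorems A–C fail for $\alpha>2/3$, by results of Gromov and Pansu [G] and Züst [Z]; see also [HMS]. We do not address the endpoint $\alpha=2/3$.

To my knowledge, [WY] contains the only previous proof of these theorems. Its proof of Theorem A triangulates $\mathbb H$ and builds "admissible" cellular maps, using filling inequalities or Federer–Fleming deformation. It then repositions their uncollapsed balls and bounds the Lipschitz constants of iterates by following points through the skeleta. Theorem C requires a further modification using the Hurewicz theorem. Theorem D is deduced from two results of Lytchak, Wenger and Young [LWY], one of which uses a Cantor set of nested discs.

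Schikorra [Sc] recently gave a different construction by Nash-type convex integration, valid in all Heisenberg groups. For $\mathbb H$ it gives $\alpha<4/7$ on two-dimensional domains and $\alpha<5/9$ on three-dimensional ones, so it does not recover the theorems above.

### What is new

- For Theorem A, one formula (Lemma 1) and the chain rule replace the whole cellular construction. We use no triangulation, filling inequality or deformation theorem. Our map $Q$ has the right Lipschitz constant after a single step, so its iterates need no analysis.
- Theorem C follows from the same map, unmodified, by interpolation on one spherical shell. We obtain every exponent below 2/3, where [WY] states the result for exponents arbitrarily close to 2/3.
- For Theorem D, we subdivide rectangles while alternating the two coordinate directions. This produces ordinary square grids and removes the nested discs.

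Some ingredients are borrowed. Taking a rescaled limit of iterates is the scheme of [WY], and is the classical semiconjugacy construction of Shub [Sh] and Franks [F]. The deduction of B from A is that of [WY]. Making a curve horizontal by adding loops of prescribed area is a standard idea from convex integration. Section 5 uses the dilation cone, as in [P, WY], and the usual Whitney argument, as in [LWY]. No result of these papers is assumed.

### Standard facts used

The distance $d$ is left-invariant and geodesic, it induces the manifold topology, and its closed balls are compact. The dilations are homomorphisms, $(t,p)\mapsto\delta_tp$ is smooth, and $d(\delta_tp,\delta_tq)=t\,d(p,q)$ for $t\ge0$. In Section 5 only, we also use the Whitney decomposition and the estimate $d\le C\,d_R^{1/k}$ on compact subsets of a step-$k$ group (see [G]).

We write
$$[p,q]_t=p\,\delta_t(p^{-1}q),\qquad 0\le t\le 1.$$
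This is a path from $p$ to $q$. It is smooth in $(p,q,t)$, commutes with left translations, and stays within distance $d(p,q)$ of $p$.

## 2. Making vertical lines horizontal

**Lemma 1.** *There is a smooth equivariant map $\varphi:\mathbb H\to\mathbb H$ such that $\partial_z\varphi$ is everywhere horizontal.*

*Proof.* For smooth Γ-invariant functions $a,b,c:\mathbb H\to\mathbb R$, the map
$$\varphi(p)=p\cdot\big(a(p),b(p),c(p)\big)=(x+a,\ y+b,\ z+c+xb)$$
is equivariant. In the frame at $\varphi(p)$,
$$\partial_z\varphi=a_zX+b_zY+(1+c_z-ab_z)Z .$$
So we need invariant functions with $c_z=ab_z-1$.

Let $\chi:\mathbb R\to\mathbb R$ be smooth and 1-periodic, zero near the integers, and positive on $[\frac14,\frac34]$. Put
$$b=\chi(x)\,\sin\!\big(2\pi(z-\lfloor x\rfloor y)\big)+\chi(x+\tfrac12)\,\sin\!\big(4\pi(z-\lfloor x+\tfrac12\rfloor y)\big).$$
This is smooth, because each cutoff vanishes near the jumps of the corresponding floor function. An element $(i,j,l)\in\Gamma$ sends $(x,y,z)$ to $(x+i,\,y+j,\,z+l+iy)$. This changes $z-\lfloor x\rfloor y$ and $z-\lfloor x+\frac12\rfloor y$ by integers, so $b$ is invariant. Since the two frequencies differ,
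$$w(x):=\int_0^1 b_z^2\,dz=2\pi^2\chi(x)^2+8\pi^2\chi(x+\tfrac12)^2>0 .$$
Define
$$a=\frac{b_z}{w},\qquad c(x,y,z)=\int_0^1 t\,(ab_z)(x,y,z+t)\,dt .$$
These functions are smooth. They are invariant because $w$ is 1-periodic and Γ commutes with translations in $z$. The function $ab_z$ is 1-periodic in $z$ with mean 1, so integration by parts gives $c_z=ab_z-1$. ∎

## 3. Proof of Theorem A

**The map $Q$.** Every Γ-orbit meets $[0,1]^3$, so continuous invariant functions are bounded. This applies to $d(\varphi(p),p)$. It also applies to the entries $m_{ij}$ of the derivative of φ in the frame $X,Y,Z$, say $|m_{ij}|\le M$. Lemma 1 says that $m_{33}=0$.

For an integer $n\ge2$, let
$$Q=\delta_n\circ\varphi\circ\delta_n .$$
The derivative of $\delta_n$ in the frame is $\operatorname{diag}(n,n,n^2)$. So the derivative of $Q$ at $p$ is
$$\begin{pmatrix} n^2m_{11}&n^2m_{12}&n^3m_{13}\\ n^2m_{21}&n^2m_{22}&n^3m_{23}\\ n^3m_{31}&n^3m_{32}&0\end{pmatrix},$$
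with the $m_{ij}$ evaluated at $\delta_np$. Its norm is at most $3Mn^3$. Since $2/\alpha>3$, we can fix $n$ with $3Mn^3\le n^{2/\alpha}$. Set
$$L=n^{2/\alpha},\qquad \lambda=n^2=L^\alpha,\qquad B_0=n\sup_p d(\varphi(p),p).$$
Then for all $p,q\in\mathbb H$ and $\gamma\in\Gamma$,
$$d_R(Qp,Qq)\le L\,d_R(p,q),\qquad d(Qp,\delta_\lambda p)\le B_0,\qquad Q(\gamma p)=\delta_\lambda(\gamma)\,Q(p). \tag{1}$$
The last identity uses $\delta_n\Gamma\subset\Gamma$.

**The limit.** By (1), the maps $g_j=\delta_{\lambda^{-j}}\circ Q^j$ are equivariant, and
$$d(g_{j+1}p,\,g_jp)=\lambda^{-j-1}\,d\big(Q(Q^jp),\,\delta_\lambda Q^jp\big)\le B_0\lambda^{-j-1}.$$
So they converge uniformly to a continuous equivariant map $g$. Since $g_0=\mathrm{id}$ and $g_j\circ Q=\delta_\lambda\circ g_{j+1}$, we have
$$B:=\sup_p d(gp,p)<\infty,\qquad g\circ Q=\delta_\lambda\circ g. \tag{2}$$
The formula $[p,gp]_t$ gives an equivariant homotopy from the identity to $g$.

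**The Hölder bound.** Let $K=2B+\max\{d(0,p):d_R(0,p)\le1\}$. Then $d(gp,gq)\le K$ whenever $d_R(p,q)\le1$.

Given $0<d_R(p,q)\le1$, choose $j\ge0$ with $L^{-j-1}<d_R(p,q)\le L^{-j}$. By (1), $d_R(Q^jp,Q^jq)\le1$. By (2),
$$d(gp,gq)=\lambda^{-j}\,d(gQ^jp,\,gQ^jq)\le K\lambda^{-j}\le K\lambda\,d_R(p,q)^\alpha .$$
This proves Theorem A. ∎

## 4. Proofs of Theorems B and C

We keep the notation of Section 3. On compact sets, $d_R$ is comparable to the Euclidean distance. Hence $g\circ f$ is α-Hölder whenever $f$ is a Lipschitz map from a compact metric space to Euclidean $\mathbb R^3$.

*Proof of Theorem B.* Let $W$ be compact, $f:W\to\mathbb H$ continuous, and $\varepsilon>0$. By the Stone–Weierstrass theorem, $f$ is a uniform limit of Lipschitz maps to Euclidean $\mathbb R^3$. Since $d$ is uniformly continuous on compact sets, one of these maps $f_1$ satisfies $d(f_1,f)<\varepsilon$ everywhere. The map $\delta_\varepsilon\circ g\circ\delta_{1/\varepsilon}\circ f_1$ is α-Hölder, and by (2) it is within $(B+1)\varepsilon$ of $f$. ∎

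*Proof of Theorem C.* Write $|\cdot|$ for the Euclidean norm and $\|p\|=d(0,p)$. Let $\mu=\min_{|\omega|=1}\|\omega\|>0$, and fix $R>0$ with $\mu R\ge2(B_0+B)$.

**A model map.** Define $E:\mathbb R^3\to\mathbb H$ by
$$E(r\omega)=\delta_{Rr^\alpha}(\omega)\qquad(r\ge0,\ |\omega|=1).$$
This map is continuous, smooth away from 0, and satisfies
$$E(Lv)=\delta_\lambda E(v),\qquad \mu R|v|^\alpha\le\|E(v)\|\le C|v|^\alpha .$$
Along the straight-line homotopy from $E$ to the identity, the image of $r\omega$ is obtained by multiplying each coordinate of ω by a factor at least $\min(r,Rr^\alpha,R^2r^{2\alpha})$. So this homotopy is proper, and $E$ has degree one.

**Definition of $F$.** On the shell $\Omega=\{1\le|v|\le L\}$, let
$$F(v)=g\Big(\big[E(v),\,Q(E(v/L))\big]_{\tau(v)}\Big),\qquad \tau(v)=\frac{|v|-1}{L-1}.$$
This is $g$ composed with a smooth map, so it is α-Hölder on Ω. For $|v|=1$, (2) gives
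$$F(Lv)=g(Q(E(v)))=\delta_\lambda\, g(E(v))=\delta_\lambda F(v).$$
So $F$ extends to $\mathbb R^3$ by $F(0)=0$ and $F(L^jv)=\delta_{\lambda^j}F(v)$ for $v\in\Omega$, $j\in\mathbb Z$. The extension is self-similar.

On Ω, (1) and (2) give $d(F(v),E(v))\le B_0+B\le\mu R/2$. Therefore
$$d(F(v),E(v))\le\tfrac12\|E(v)\| \tag{3}$$
on Ω, and by scaling on all of $\mathbb R^3$. In particular $\|F(v)\|\le 2C|v|^\alpha$.

**Hölder bound.** Because $\lambda=L^\alpha$, the map $F$ has the same α-Hölder constant on every shell $L^j\Omega$. Let $|u|\le|v|$. If $|u-v|\ge|v|/2$, then
$$d(Fu,Fv)\le\|Fu\|+\|Fv\|\le 8C|u-v|^\alpha .$$
Otherwise $|u|>|v|/2$. Since $L>2$, the points $u,v$ then lie in one shell or in two adjacent shells. In the second case, apply the triangle inequality through a point where the segment $uv$ meets the common boundary sphere. Thus $F$ is globally α-Hölder.

**Degree.** By (3), the homotopy $[E(v),F(v)]_t$ satisfies $\|[E(v),F(v)]_t\|\ge\frac12\mu R|v|^\alpha$ for all $t$. So it is a proper homotopy, and $F$ is proper of degree one. ∎

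## 5. Proof of Theorem D

In Section 3, the map φ prevented the expensive direction from being stretched twice in a row. Here we achieve this by exchanging the two coordinates of the domain. Constants in this section depend only on $G$, its metric, and α.

Let $S=[0,1]^2$. For a rectangle $P$, say that $f:\partial P\to G$ has *size at most* $\ell$ if its restriction to each side, parametrized affinely by $[0,1]$, is $\ell$-Lipschitz for $d$.

**Lemma 2.** *There is $C_0\ge1$ with the following property. Let $f:\partial P\to G$ have size at most $\ell$, let $n\geq 1$ be an integer, and cut $P$ into $n$ equal columns and $n^k$ equal rows. Then $f$ extends to the grid lines so that it has size at most $C_0\ell/n$ on the boundary of every cell. The same holds with rows and columns exchanged.*

*Proof.* By an affine change of variables, a dilation and a left translation, assume that $P=S$, $\ell=1$, and $f(0,0)$ is the identity of $G$. We first extend $f$ to a map $U:S\to G$ with
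$$d\big(U(s,t),U(s',t')\big)\le C_0\big(|s-s'|+|t-t'|^{1/k}\big). \tag{4}$$

Let $\beta:[0,1]\to\partial S$ run once clockwise around $\partial S$ at constant speed, starting at $(0,0)$. Consider the cone
$$U_0(s,t)=\delta_t f(\beta(s)).$$
It is 4-Lipschitz in $s$ for $d$. It is uniformly Lipschitz in $t$ for $d_R$, because $f$ takes values in a fixed compact ball. Since $d\le Cd_R^{1/k}$ on that ball, $U_0$ satisfies an estimate of the form (4).

On $\partial S$ we have $U_0=f\circ\sigma$, where $\sigma:\partial S\to\partial S$ is β on the top side and $(0,0)$ on the other three. The map σ is Lipschitz, has degree one, and does not depend on $f$. Linear interpolation of lifts to $\mathbb R$ gives a Lipschitz homotopy from σ to the identity of $\partial S$.

Let $U$ be a rescaled copy of $U_0$ on $[\frac13,\frac23]^2$. On the surrounding collar, let $U$ be this homotopy followed by $f$. Then $U$ extends $f$ and is uniformly Lipschitz for $d$ on the collar. Any horizontal or vertical segment splits into at most three pieces, each in the collar or the middle square. This gives (4).

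Now use the values of $U$ at the grid vertices. By (4), adjacent vertices have images at distance at most $C_0/n$. Map interior edges to constant-speed geodesics, and keep $f$ on boundary edges. ∎

**Lemma 3.** *Every $f:\partial S\to G$ of size at most $\ell$ has a $(C\ell,\alpha)$-Hölder extension to $S$.*

*Proof.* Since $(k+1)\alpha<2$, we can fix $n\ge2$ such that $N=n^{k+1}$ satisfies $(C_0/n)^2\le N^{-\alpha}$.

Apply Lemma 2 to $S$. Then apply it to each resulting cell with rows and columns exchanged. This produces an $N\times N$ grid of *squares*, and $f$ has size at most $\ell N^{-\alpha}$ on the boundary of each. Repeat inside every square. Values already assigned never change, so this defines $f$ on the dense union $T$ of all the grid lines. On the boundary of a level-$j$ square, of side $N^{-j}$, it has size at most $\ell N^{-j\alpha}$.

The lower left corner of a level-$(i+1)$ square is joined to that of its parent by at most $2N$ edges of level $i+1$. Their images are thus at distance at most $2N\ell N^{-(i+1)\alpha}$. If $P$ is a level-$j$ square, every point of $T\cap P$ lies on the boundary of a descendant of $P$. Summing a geometric series gives
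$$\operatorname{diam}f(T\cap P)\le C\ell N^{-j\alpha}.$$

Two points $u,v\in T$ with $N^{-j-1}<|u-v|_\infty\le N^{-j}$ lie in level-$j$ squares that share a vertex. Hence
$$d(fu,fv)\le2C\ell N^{-j\alpha}\le 2CN\ell\,|u-v|^\alpha .$$
Since $G$ is complete, $f$ extends to $S$ with the same bound. ∎

*Proof of Theorem D.* Let $f:A\to G$ be $(\nu,\alpha)$-Hölder. By dilation and completeness, we may assume that $\nu=1$ and that $A$ is closed and nonempty. Put $\rho(v)=\operatorname{dist}(v,A)$.

The Whitney decomposition [St, Ch. VI, §1] writes $\mathbb R^2\setminus A$ as a union of closed dyadic squares $P$ with disjoint interiors, whose diameters $r_P$ satisfy
$$r_P\le\rho\le5r_P\quad\text{on }P.$$
It follows that touching squares have comparable diameters, and that for $v\notin A$ the disc of radius $\rho(v)/2$ about $v$ meets boundedly many squares. The corners of all the squares cut each $\partial P$ into edges of length comparable to $r_P$.

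For each corner $w$, choose a nearest point $w^*\in A$ and set $f(w)=f(w^*)$. Map the edges to constant-speed geodesics. Corners $w_1,w_2\in\partial P$ satisfy $|w_1^*-w_2^*|\le11r_P$, so $f|_{\partial P}$ has size at most $Cr_P^\alpha$. Lemma 3, rescaled, extends $f$ to a $(C,\alpha)$-Hölder map on each $P$.

Let $v\in P$ and $a\in A$, and let $w$ be a corner of $P$. Then $r_P\le|v-a|$ and $|w^*-a|\le7|v-a|$, so
$$d(fv,fa)\le Cr_P^\alpha+|w^*-a|^\alpha\le C'|v-a|^\alpha. \tag{5}$$
The final bound also holds for $v\in A$.

Now take any $u,v\in\mathbb R^2$. If $|u-v|\ge\rho(v)/2$, let $a\in A$ be nearest to $v$. Both $u$ and $v$ are within $3|u-v|$ of $a$, so (5) gives the required bound. Otherwise the segment $uv$ is covered by boundedly many squares, and we add the Hölder bounds on its pieces. ∎
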